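\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\qm}{\mathord{?}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\p}{\mathbf p}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{theorbig}{Theorem}

\begin{document}

\centerline{\Large\bf On the extremal points of}
\vspace*{1mm}
\centerline{\Large\bf the Minkowski question mark function}
\vspace*{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
The derivative of the Minkowski function $\qm(x)$ is never finite and nonzero, so Fermat's rule does not locate the extrema of $\qm(x)-x$. We find all points at which the graph of $\qm(x)$ can be touched by a differentiable curve of finite positive slope. At such a point the partial quotients eventually alternate between $1$ and one of the numbers $4,5$, following a Sturmian law that depends neither on the point nor on the curve. If $f$ is an algebraic function over $\mathbb Q$ with $f'>0$, then $x$ and $\qm(x)$ are algebraically independent at every local extremum of $\qm-f$. In particular, the maximum of $\qm(x)-x$ is transcendental, and no fixed point of $\qm(x)$ is a point of tangency. We also give an exact rule for the point where this maximum is attained.

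\medskip
\textbf{Bibliography}: 19 titles.

\textbf{Key words}: Minkowski function, continuant, Sturmian word, algebraic independence.

\section{Introduction}

The Minkowski function \cite{Min} is the increasing homeomorphism of $[0,1]$ that sends the mediant of two Farey neighbours to the arithmetic mean of their images. For a continued fraction $x=[0;a_1,a_2,\ldots]$, abbreviated to $[a_1,a_2,\ldots]$, one has \cite{Den,Sal}
\begin{equation}\label{salem}
\qm(x)=\sum_{i\ge1}(-1)^{i-1}2^{1-(a_1+\dots+a_i)}.
\end{equation}
It is the member $\lambda=\frac12$ of the Denjoy--Tichy--Uitz family $g_\lambda$ \cite{Den,TU}.

The derivative $\qm'(x)$ vanishes at rational points and is infinite when the partial quotients are eventually equal to $1$. Hence, for any $f$ with $f'>0$, the difference $\qm-f$ has local maxima and minima in every interval. On the other hand, the equation $\qm'(x)=f'(x)$ has no solutions \cite{PVB}. The aim of this paper is to find these extrema and to determine their arithmetic nature.

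A number $\sigma\in(0,\infty)$ is a \emph{superderivative} of $\qm$ at $x\in(0,1)$ if
$$
\qm(y)-\qm(x)\le\sigma(y-x)+o(|y-x|)\qquad(y\to x).
$$
This means that $\qm-f$ has a local maximum at $x$ for some $f$ with $f'(x)=\sigma$. Minima need no separate treatment, since $\qm(1-x)=1-\qm(x)$.

We use the path to $x$ in the Stern--Brocot tree. The \emph{code} of an irrational $x$ is the word
$$
\omega=\omega_1\omega_2\ldots=L^{a_1-1}R^{a_2}L^{a_3}R^{a_4}\ldots
$$
By (\ref{salem}), it becomes the binary expansion of $\qm(x)$ when we put $L=0$, $R=1$. Let $I_0=[\frac01,\frac11]$. The mediant divides $I_n$ into two parts, and $I_{n+1}$ is the left or the right part according as $\omega_{n+1}$ is $L$ or $R$. Let $u_n$ and $v_n$ be the denominators of the left and right endpoints of $I_n$. Our results are stated in terms of
$$
Q(u,v)=u^2+3uv+v^2,\qquad Q_n=Q(u_n,v_n),\qquad s_n=\frac{Q_n}{2^{n+2}}.
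$$

\section{A brief history of the question}

Parad\'\i s, Viader and Bibiloni \cite{PVB} related the value of $\qm'(x)$ to the mean of the partial quotients of $x$. For the sharp thresholds, see Dushistova, Kan and Moshchevitin \cite{DKM}. Gayfulin \cite{Gay} obtained sharp thresholds for two other functions $g_\lambda$. His main tool is a recursive division of an extremal continuant into two kinds of blocks, and this is the starting point of our Section 5. Such divisions produce Sturmian words, which are known to be extremal in related problems on matrix products \cite{BM,HMST}.

All these results concern points where the derivative exists. The set where it does not exist has Hausdorff dimension greater than $0.87$ \cite{KS}, and the extrema lie in this set. As far as we know, they have been studied only numerically; see \cite{OEIS} for the maximum of $\qm(x)-x$. For the Takagi function the corresponding problems were solved by Kahane \cite{Kah} and by Ferrera and G\'omez Gil \cite{FG}. There the points that admit a superderivative form a set of dimension $\frac12$, and the maximum is rational. The answers for $\qm(x)$ turn out to be quite different.

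The zeros of $\qm(x)-x$ are the subject of a folklore conjecture, which states that there are exactly five of them \cite{Mos}. Gayfulin and Shulga \cite{GS} showed that $0,\frac12,1$ are the only rational ones, and estimated the irrationality measure of the smallest and the greatest zero in $(0,\frac12)$. We do not settle this conjecture, but we prove that no zero is a point of tangency.

\section{Main results}

We identify a word $W$ of length $|W|$ with the corresponding product of the matrices
$$
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}1&1\\0&1\end{pmatrix},
$$
and denote its trace by $T(W)$. The word is \emph{expanding} if $T(W)^2>2^{|W|}+2$ and \emph{contracting} otherwise. We call this its \emph{type}. Put
$$
W_0=R,\qquad W_1=LR^4,\qquad W_{m+1}=W_{m-1}W_m^{d_m},
$$
where $d_m+1$ is the least $j$ for which $W_{m-1}W_m^j$ has the type of $W_m$. We shall see that $1\le d_m<\infty$, and that the words $W_m$ without their first two letters converge to a Sturmian word $\mathbf u$. A short computation gives $d_1=d_2=6$ and $d_3=1$.

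\begin{theorbig}\label{T1}\quad\\
$(\textbf{i})$ A number $\sigma>0$ is a superderivative of $\qm$ at $x$ if and only if $x$ is irrational and
\begin{equation}\label{crit}
\limsup_{\substack{n\to\infty\\ \omega_{n+1}=L}}s_n\le\sigma\le\liminf_{\substack{n\to\infty\\ \omega_{n+1}=R}}s_n .
\end{equation}
In this case both inequalities are equalities.\\
$(\textbf{ii})$ At every such point, $a_{2i-1}=1$ and $a_{2i}\in\{4,5\}$ for all large $i$. For each $l$, every factor of $\omega$ of length $l$ that starts sufficiently late occurs in $\mathbf u$. The frequency of $5$ among the $a_{2i}$ is the irrational number $[d_1,d_2,\ldots]=0.162\ldots$
\end{theorbig}

\begin{theorbig}\label{T2}
Let $f$ be of class $C^2$ near $x\in(0,1)$, let $f'(x)>0$, and suppose that $\qm-f$ has a local extremum at $x$.\\
$(\textbf{i})$ The numbers $x$ and $\qm(x)$ are transcendental.\\
$(\textbf{ii})$ If $f$ is analytic near $x$ and algebraic over $\mathbb Q(X)$, then $x$ and $\qm(x)$ are algebraically independent. In particular, $\qm(x)-f(x)$ is transcendental.
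\end{theorbig}

For the global maximum of $\qm(x)-x$, the laws of Theorem \ref{T1} hold from the first letter on.

\begin{theorbig}\label{T3}
The function $\qm(x)-x$ attains its maximum on $[0,1]$ at exactly one point $x^*$. The code of $x^*$ is a Sturmian word, and it is generated by the rule
$$
\omega_{n+1}=R\iff u_n^2+3u_nv_n+v_n^2>2^{n+2}\qquad(n\ge0).
$$
\end{theorbig}

The rule gives $x^*=[1,3,1,4,1,4,1,5,\ldots]=0.792894\ldots$ By Theorem \ref{T2}, this number and $\max|\qm(x)-x|=0.142590\ldots$ are algebraically independent.

\begin{theorbig}\label{T4}\quad\\
$(\textbf{i})$ The function $\qm(x)-x$ takes both signs in every neighbourhood of each of its zeros in $(0,1)$. The number of fixed points of $\qm$ is either infinite or congruent to $1$ modulo $4$.\\
$(\textbf{ii})$ There are exactly five fixed points if and only if there are no rationals $0<r<r'<\frac12$ with $\qm(r)>r$ and $\qm(r')<r'$.
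\end{theorbig}

Thus, if the conjecture on five fixed points is false, a finite computation refutes it.

\section{Continuants and continued fractions. Lemmas on difference quotients}

We write $\rev W$ for the reversal of $W$, and $Q(t)$ for $Q(t,1)$. The \emph{past} of a position $n\ge0$ is $\omega_1\ldots\omega_n$, and its \emph{future} is $\omega_{n+1}\omega_{n+2}\ldots$ A \emph{run} is a maximal string of letters $R$. Implied constants may depend on the point $x$ and the function $f$, but not on the indices.

Words act on column vectors, and on $[0,\infty]$ by $Lz=z/(z+1)$ and $Rz=z+1$. For an infinite word put $[\omega]=\lim\omega_1\cdots\omega_n(1)$. The point with code $\omega$ is $x=L[\omega]$. The function $G(z)=\qm(Lz)$ satisfies
$$
G(Lz)=\tfrac12G(z),\qquad G(Rz)=\tfrac12+\tfrac12G(z).
$$
Let $P$ be the past of $n$. Then $I_n=LP[0,\infty]$, and the bottom row of $LP$ consists of the continuants $v_n,u_n$. Put
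$$
\p_n=(u_n,v_n)^\top=\rev P\,(1,1)^\top,\qquad t_n=u_n/v_n .
$$
The difference quotient of $\qm$ between the points $LP(z)$ and $LP(w)$ equals
\begin{equation}\label{quot}
4s_n\,\frac{(z+t_n)(w+t_n)}{Q(t_n)}\cdot\frac{G(z)-G(w)}{z-w}.
\end{equation}

\begin{lem}\label{swap}
Let $P$ be the past of $n$, let $\omega'$ be an infinite word, and put $w=[\omega']$. The difference quotient between the points with codes $PLR\omega'$ and $PRL\omega'$ is
$$
s_n(1+\eta_n),\qquad\text{where}\quad\eta_n=\frac{(t_n-w)^2}{Q(t_n)Q(w)}.
$$
\end{lem}
\begin{proof}
The numbers $RLw=\frac{2w+1}{w+1}$ and $LRw=\frac{w+1}{w+2}$ differ by $\frac{Q(w)}{(w+1)(w+2)}$, and the corresponding values of $G$ differ by $\frac14$. Substitute this in (\ref{quot}) and use the identity
$$
(tw+2t+w+1)(tw+t+2w+1)=Q(t)Q(w)+(t-w)^2.\qedhere
$$
\end{proof}

Whenever the future of $n$ has the form $LR\omega'$ or $RL\omega'$, the symbol $\eta_n$ refers to this $\omega'$. We call the code of an irrational number \emph{$\sigma$-admissible} if there is a non-increasing sequence $\eps_n\to0$ such that, for all large $n$:

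\smallskip
(A1) $\omega_{n+1}\omega_{n+2}\ne LL$;

(A2) if $\omega_{n+1}=L$, then $s_n\le\sigma e^{\eps_n}$;

(A3) if $\omega_{n+1}\omega_{n+2}=RL$, then $s_n(1+\eta_n)\ge\sigma e^{-\eps_n}$.

\begin{lem}\label{adm}
If $\sigma$ is a superderivative at $x$, then $x$ is irrational and its code is $\sigma$-admissible. The code of an irrational $x$ satisfying (\ref{crit}) is also $\sigma$-admissible.
\end{lem}
\begin{proof}
A rational point has derivative $0$, and so it has no positive superderivative. Choose $\eps_n$ so that the difference quotients between $x$ and $y\in I_n$ are at most $\sigma e^{\eps_n}$ for $y>x$, and at least $\sigma e^{-\eps_n}$ for $y<x$. By Lemma \ref{swap}, it is enough to prove (A1).

At the points $\frac1k$ $(k\ge3)$, $\frac25,\frac37,\frac49,\frac12$ the function $\qm$ takes the values $2^{1-k},\frac38,\frac7{16},\frac{15}{32},\frac12$. By monotonicity, $G(w)=\frac12\qm(w)\le\frac9{16}w$ for $w\le\frac12$. Suppose that the future of $n$ begins with $LL$, so that $x=LP(w)$ with $w<\frac12$. Since $G(\frac34)=\frac7{16}$, we have
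$$
\frac{G(w)}{w}\le\frac9{16},\qquad\frac{G(3/4)-G(w)}{3/4-w}\ge\frac7{12}.
$$
Hence the quotient (\ref{quot}) for $z=\frac34$ is at least $\frac{28}{27}$ times the quotient for $z=0$. This is impossible once $e^{2\eps_n}<\frac{28}{27}$.

Condition (\ref{crit}) gives (A2) and (A3) at once. It also excludes $RLL$ at late positions, because the letters $RL$ multiply $s_n$ by $Q(t_n+1,t_n+2)/(4Q(t_n))>\frac54$.
\end{proof}

In particular, admissible codes exist. Indeed, $\qm(\frac23)>\frac23$, so every maximum point of $\qm(x)-x$ lies in $(0,1)$. Its code satisfies (A1)--(A3) for all $n\ge0$, with $\sigma=1$ and $\eps_n=0$.

\begin{lem}\label{runs}
Let $\omega$ be $\sigma$-admissible.\\
$(\textbf{i})$ If $n$ is large, $0\le k\le3$, and the future of $n$ begins with $RLR^k$, then $s_{n+k+2}>\sigma$.\\
$(\textbf{ii})$ All sufficiently late runs have length $4$ or $5$.\\
$(\textbf{iii})$ One has $s_n\asymp1$ and $|I_n|\asymp2^{-n}$. If a factor $Z$ of $\omega$ contains both letters, then all entries of $Z$ are $\asymp2^{|Z|/2}$.
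\end{lem}
\begin{proof}
At a late position followed by $RL$, condition (A1) gives $t_n\ge\frac12$ and $w\ge\frac32$. Also $\eta_n<1/Q(\min(t_n,w))$, so that $\eta_n<\frac4{31}$ if $t_n\ge\frac32$.

We first exclude long runs. Suppose that the future of $n$ begins with $LR^kL$, where $k\ge6$, and put $n'=n+k$. Then $v_{n'}=u_n+v_n$ and $5<t_{n'}<k$, whence $Q_{n'}<Q(k)Q_n$. Therefore
$$
s_{n'}(1+\eta_{n'})<\tfrac{35}{31}\,Q(k)2^{-k}s_n<0.98\,s_n .
$$
For large $n$ this contradicts (A2) and (A3).

In (i) we may thus assume that $t=t_n\in[\frac12,5]$. We have
$$
s_{n+k+2}-s_n(1+\eta_n)=\frac{s_n}{2^{k+2}Q(t)}\Bigl(\Delta_k-2^{k+2}\frac{(t-w)^2}{Q(w)}\Bigr),
$$
where $\Delta_k=Q((k+1)t+2k+1,\,t+2)-2^{k+2}Q(t)$. Explicitly,
\begin{align*}
\Delta_0&=t^2+3t+7\ge8.75,&\Delta_1&=3t^2+13t+23,\\
\Delta_2&=3t^2+19t+43,&\Delta_3&=-3t^2+9t+63\ge33 .
\end{align*}
The fraction $(t-w)^2/Q(w)$ is always less than $2$. For $k=3$ it is less than $1$, since then $w\ge3$. So the bracket exceeds $\frac12$, and (A3) gives (i). Now (ii) follows from (A2).

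One letter multiplies $Q_n$ by a factor between $1$ and $5$, so (ii), (A2) and (A3) give $s_n\asymp1$. The partial quotients of $x$ are bounded. Hence $u_n\asymp v_n\asymp2^{n/2}$, and the entries of $Z$ are comparable with one another. The rest of (iii) follows from $|I_n|=1/(u_nv_n)$ and $\p_{n+|Z|}=\rev Z\p_n$.
\end{proof}

\section{Comparison of continuants}

When a word $W$ is read from a position with vector $\p$, the number $s_n$ is multiplied by
$$
\rho(W,\p)=\frac{Q(\rev W\p)}{2^{|W|}Q(\p)}.
$$
We call this the \emph{multiplier} of $W$. We shall show that, for the words that matter, the type of $W$ decides whether the multiplier exceeds $1$.

\begin{lem}\label{ident}
Let $U$ be a palindrome. Then $LRU$ and $RLU$ have the same trace $T$, and for $\p=(u,v)^\top$
\begin{equation}\label{id}
\begin{split}
Q(ULR\,\p)&=(T^2-1)Q(\p)-T\det\bigl(\p,\,U(v,u+3v)^\top\bigr),\\
Q(URL\,\p)&=(T^2-1)Q(\p)+T\det\bigl(\p,\,U(3u+v,u)^\top\bigr).
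\end{split}
\end{equation}
If $\p=U(\tau,1)^\top$, then $Q(\p)=T(u+\tau v)-\kappa$, where $\kappa=3\tau-\tau^2-1$.
\end{lem}
\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $Z^\top J=J\rev Z$ for every word $Z$. Thus $U=\left(\begin{smallmatrix}a&b\\c&a\end{smallmatrix}\right)$, and both traces equal $3a+b+c$. For $X\in\{LR,RL\}$ we have $Q(\p)=\p^\top JX\p$. By the Cayley--Hamilton theorem, $(UX)^2=(T^2-1)I-T(UX)^{-1}$. Hence
$$
Q(UX\p)=\p^\top J\rev X(UX)^2\p=(T^2-1)Q(\p)-T\,\p^\top J\rev XX^{-1}U^{-1}\p .
$$
The matrix $\rev XX^{-1}$ is $\left(\begin{smallmatrix}3&-1\\1&0\end{smallmatrix}\right)$ for $X=LR$ and $\left(\begin{smallmatrix}0&1\\-1&3\end{smallmatrix}\right)$ for $X=RL$. This gives (\ref{id}). The last formula follows in the same way from $UXU=TU-X^{-1}$.
\end{proof}

\begin{lem}[Main lemma]\label{mult}
Let $U$ be a palindrome, $W\in\{LRU,RLU\}$ and $T=T(W)$. Let $\p$ be proportional to $U(\tau,1)^\top$, where $\frac34\le\tau\le2$ and $U(\tau)\ge\frac{19}4$. Then $\rho=\rho(W,\p)$ satisfies
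\begin{equation}\label{window}
T^2-\tfrac72<2^{|W|}\rho<T^2-\tfrac32 .
\end{equation}
Moreover, $\rho>1+\frac1{2T^2}$ if $W$ is expanding, and $\rho<1-\frac1{2T^2}$ if $W$ is contracting. In both cases
$$
\tfrac13\delta(W)<|\rho-1|<\tfrac53\delta(W),\qquad\text{where}\quad
\delta(W)=\frac{|T^2-\frac52-2^{|W|}|}{2^{|W|}}>2^{-|W|}.
$$
\end{lem}
\begin{proof}
Take $\p=U(\tau,1)^\top$ and put $t=U(\tau)$. By Lemma \ref{ident}, $2^{|W|}\rho=T^2-1-h$, where $h$ is
$$
\Bigl(1+\frac{\kappa}{Q(\p)}\Bigr)\Bigl(\tau+\frac\kappa{t+\tau}\Bigr)
\quad\text{or}\quad
\Bigl(1+\frac{\kappa}{Q(\p)}\Bigr)\Bigl(3-\tau-\frac\kappa{t+\tau}\Bigr).
$$
Here $0<\kappa\le\frac54$, $t+\tau\ge\frac{11}2$ and $Q(\p)\ge Q(t)>37$. So $\frac12<h<\frac52$, which is (\ref{window}).

A square is congruent to $0$ or $1$ modulo $4$. Hence $2^{|W|}$ is neither $T^2-2$ nor $T^2-3$. It is therefore at most $T^2-4$ for an expanding word, and at least $T^2-1$ for a contracting one. The remaining statements follow from this and (\ref{window}).
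\end{proof}

{\itshape Remark.} The last step uses that $2^{|W|}$ is an integer. This is special to $\lambda=\frac12$, and we make no claim about the other functions $g_\lambda$.

\medskip
We now define the blocks of level $k$. Put $A_0=LR^4$, $B_0=RLR^4$, $U_0=R^4LR^4$, and
$$
(A_{k+1},B_{k+1},U_{k+1})=
\begin{cases}(A_kB_k,\;B_k,\;U_kB_k)&\text{if $A_kB_k$ is expanding,}\\
(A_k,\;B_kA_k,\;U_kA_k)&\text{if $A_kB_k$ is contracting.}\end{cases}
$$
The block that does not change is said to be \emph{retained}. Since $T(A_0)=6$ and $T(B_0)=7$, every $A_k$ is expanding and every $B_k$ is contracting. By induction, the words $U_k$, $U_kA_k$ and $U_kB_k$ are palindromes, and
$$
A_kB_k=LRU_k,\qquad B_kA_k=RLU_k .
$$
In particular, $U_kA_k$ and $U_kB_k$ end with $U_k$. Put $T_k=T(A_kB_k)$, so that $T_k\ge T_0=40$.

A position is a \emph{$k$-cut} if its past ends with $R^3LU_k$ or $R^3LRU_k$, and its future is a concatenation of blocks $A_k$ and $B_k$. This decomposition is unique, because the two blocks begin with different letters. All its boundaries are again $k$-cuts.

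Lemma \ref{mult} applies at a $k$-cut to each of the words $A_k$, $B_k$, $A_kB_k$, $B_kA_k$. Indeed, each of them is $LRU$ or $RLU$ with $U\in\{R^3,R^4,U_0,\ldots,U_k\}$, the past ends with $R^3LU$ or $R^3LRU$, and $t_n\in U_0[0,\infty]=[\frac{24}5,5]$.

For a $\sigma$-admissible code put $\ell_n=\log(s_n/\sigma)$. We call a $k$-cut $n$ \emph{good} if (A1)--(A3) hold from $n$ on and $\eps_n\le T_k^{-2}/10$.

\begin{lem}\label{step}
Let $n$ be a good $k$-cut, and put $n'=n+|A_kB_k|$.\\
$(\textbf{i})$ If $n$ is followed by $A_k$, then $\ell_n\le T_k^{-2}/5$. If it is followed by $B_k$, then $\ell_n\ge-T_k^{-2}/5$.\\
$(\textbf{ii})$ If $B_k$ is retained and $n$ is followed by $B_kA_k$, then $s_{n'}>\sigma$ and $n'$ is followed by $B_k$.\\
$(\textbf{iii})$ If $A_k$ is retained and $n$ is followed by $A_kB_k$, then $n'$ is followed by $A_k$.\\
$(\textbf{iv})$ If $n$ is followed by the retained block, then the end of this block is a $(k+1)$-cut.
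\end{lem}
\begin{proof}
The first claim of (i) is (A2). Each block $B_k$ decreases $\ell$ by at least a fixed amount, and $\ell$ is bounded. So in the second claim we may assume that $n$ is followed by $B_kA_k=RLU_k$. Write $U_k=\left(\begin{smallmatrix}a&b\\c&a\end{smallmatrix}\right)$. Both $t_n$ and $w$ lie in $[b/a,a/c]\subset[\frac{24}5,5]$. This inclusion also gives $T_k<8.25a$ and $T_k\le41c$. Hence
\begin{equation}\label{cyl}
|t_n-w|\le\frac1{ac}<340\,T_k^{-2},\qquad\eta_n<81\,T_k^{-4}<T_k^{-2}/10,
\end{equation}
and (A3) proves the claim.

By Lemma \ref{mult}, we have $\ell_{n'}-\ell_n>\frac25T_k^{-2}$ in (ii) and $\ell_{n'}-\ell_n<-\frac25T_k^{-2}$ in (iii). Both statements now follow from (i), applied at $n$ and at $n'$. Thus, after a retained block, the other block never occurs twice in succession. This gives (iv).
\end{proof}

\begin{theor}[On the block structure]\label{block}
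An admissible code has $k$-cuts for every $k$. The words $U_k$ converge to a Sturmian word $\mathbf u$. For each $l$, the factors of length $l$ that occur infinitely often in an admissible code are exactly those of $\mathbf u$.
\end{theor}
\begin{proof}
By Lemma \ref{runs}, every late position preceded by $LR^4$ is a $0$-cut. After a $k$-cut both blocks occur with bounded gaps, since $s_n\asymp1$. Lemma \ref{step}(iv) then provides a $(k+1)$-cut.

For the same reason, and because admissible codes exist, no block is retained forever. The pairs $(\rev{A_k},\rev{B_k})$ are standard pairs in the sense of \cite[Chapter 2]{Lot}, and each of the two generating rules is used infinitely often. So $\mathbf u$ is a characteristic Sturmian word.

Each $U_k$ occurs infinitely often in the code. Conversely, a late factor of length at most $|U_k|$ lies inside $U_kA_k$ or $U_kB_k$, and both of these words occur in $\mathbf u$.
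\end{proof}

From now on, the cuts of a code are the boundaries of the nested decompositions obtained in this way. By Lemma \ref{runs}(iii), every block $Z$ satisfies $T(Z)^2\asymp2^{|Z|}$. Hence $|\log\rho|\asymp\delta(Z)$ whenever Lemma \ref{mult} is applied to a block.

The words $W_m$ of Section 3 arise by grouping consecutive steps with the same retained block. For $m\ge2$ we write
$$
V=W_{m-1},\qquad W=W_m,\qquad d=d_m,\qquad q_m=|W_m|,\qquad\delta_m=\delta(W_m).
$$
Then $\{V,W\}=\{A_k,B_k\}$ for some $k=k(m)$, and $W$ is retained in exactly the next $d$ steps. In particular $1\le d<\infty$. Below, the sign $\pm$ is $+$ if $V$ is expanding and $-$ otherwise.

Put $t_*=[\mathbf u]$ and $\lambda_j=\pm\log\rho(VW^j,(t_*,1)^\top)$. In $\mathbf u$ every prefix $U_l$ is followed by $LR^4$ or $RLR^4$, so Lemma \ref{mult} applies to the vector $(t_*,1)^\top$ as it does at a cut of any level. It gives
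\begin{equation}\label{lam}
\lambda_0\asymp\delta_{m-1},\qquad\lambda_j-\lambda_{j+1}\asymp\delta_m\quad(j\ge0),\qquad\lambda_d>0>\lambda_{d+1}.
\end{equation}
The number $\lambda_d$ for the index $m$ is the number $\lambda_0$ for the index $m+2$, so $\sum\delta_m$ converges. Thus
\begin{equation}\label{del}
\delta_{m-1}\asymp d_m\delta_m,\qquad\delta_m\to0 .
\end{equation}
Finally, $T_k^{-2}\ll2^{-q_m}<\delta_m$. So Lemma \ref{step}(i) shows that, if a good $k$-cut is followed by $WV$, then
\begin{equation}\label{WV}
|\ell_n|\ll\delta_m\quad\text{at both ends of this block }W.
\end{equation}
The same holds with $V,W$ interchanged and with $\delta_{m-1}$ in place of $\delta_m$.

\begin{lem}\label{early}
Let $\omega$ be admissible with $\eps_n\ll2^{-n}$. For all large $m$ there is a good $k(m)$-cut $n_m\ll q_m$ whose future is
$$
W^{j_0}\,VW^{j_1}\,VW^{j_2}\ldots,
$$
where all $j_i\ge1$, and $j_i=d_m+O(1)$ for $i\ge1$. Moreover, $n_{m+1}$ is a boundary in this decomposition.
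\end{lem}
\begin{proof}
We construct good cuts $n_m$ that are followed by $W$ and satisfy $|\ell_{n_m}|\ll\delta_{m-1}$. For the first value of $m$, take any late cut between $V$ and $W$.

Suppose that $n_m$ has been found. By Lemma \ref{step}, all $j_i\ge1$. Each block $W$ decreases $\pm\ell$ by $\gg\delta_m$, and $\pm\ell\ge-T_k^{-2}$ where it starts. Hence $j_0\ll1+\delta_{m-1}/\delta_m\ll d$.

At the start $n$ of a group $VW^{j_i}$, the past ends with $U_kW=U_{k+1}$. As in (\ref{cyl}), $|t_n-t_*|\ll T_{k+1}^{-2}\ll2^{-2q_m}$. Every multiplier is a ratio of two quadratic polynomials in $t$ with positive coefficients, so its logarithmic derivative is at most $2/t$ in absolute value. Therefore the group changes $\pm\ell$ by $\lambda_{j_i}+o(\delta_m)$.

By (\ref{WV}), $|\ell|\ll\delta_m$ at the start of every group. So (\ref{lam}) gives $j_i=d+O(1)$. It also shows that only $O(1)$ consecutive exponents $j_i$ can be less than $d$, because $\lambda_j\gg\delta_m$ for $j<d$.

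The inequality $\eps_n\le T_{k+d}^{-2}/10$ holds for $n\ge Cq_{m+1}$, with $C$ fixed. Take the first group with $j_i\ge d$ that starts beyond this point, and let $n_{m+1}$ be its end. Applying Lemma \ref{step}(iv) $d$ times, we see that $n_{m+1}$ is a good $(k+d)$-cut. It is followed by $VW^d=W_{m+1}$, and $|\ell_{n_{m+1}}|\ll\delta_m$. Also $n_{m+1}\le n_m+O(q_{m+1})$. Since $q_{m+2}\ge2q_m$, we get $n_m\ll q_m$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Under either condition in (i), the code is $\sigma$-admissible. Statement (ii) follows from Lemma \ref{runs} and Theorem \ref{block}. For the frequency, note that in $W_m$ the ratio of the number of blocks $W_0$ to the number of blocks $W_1$ is $[d_1,\ldots,d_{m-1}]$.

Let $\sigma$ be a superderivative. The left inequality in (\ref{crit}) is (A2). To prove the right one, fix $k$ and let $n$ be large with $\omega_{n+1}=R$. If $n$ is not a $0$-cut, then $s_n>\sigma$ by Lemma \ref{runs}(i). If $n$ is a $j$-cut but not a $(j+1)$-cut for some $j<k$, then $B_j$ is retained and $n$ is preceded by $B_jA_j$. In that case $s_n>\sigma$ by Lemma \ref{step}(ii). Otherwise $n$ is a $k$-cut, and $\ell_n\ge-T_k^{-2}$. Letting $k\to\infty$, we obtain (\ref{crit}).

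The two positions in (\ref{WV}) are followed by different letters, and $\delta_m\to0$. So both inequalities in (\ref{crit}) are equalities.

Conversely, assume (\ref{crit}). Let $y_j\to x$, $y_j\ne x$, and let $n(j)$ be the largest $n$ with $y_j\in I_n$. Write $x=LP(w_j)$ and $y_j=LP(z_j)$, where $P$ is the past of $n(j)$. After passing to a subsequence, we may assume that $w_j\to w$, that $z_j\to z\in[0,\infty]$, and that
$$
\omega_{n(j)+i}\to\tilde\omega_i,\qquad s_{n(j)+i}\to\tilde s_i\qquad(i\in\mathbb Z).
$$
The point $1$ separates $w_j$ from $z_j$, and $w$ is irrational. Hence $z\ne w$.

The numbers $w$, $\lim t_{n(j)}$ and $\tilde s_i/\tilde s_0$ depend only on $\tilde\omega$. For each $m$ the positions in (\ref{WV}) occur with bounded gaps, so
$$
\sigma=\sup\{\tilde s_i:\ \tilde\omega_{i+1}=L\}.
$$
Thus $\tilde s_0/\sigma$ also depends only on $\tilde\omega$. By (\ref{quot}), the difference quotients between $x$ and $y_j$ tend to $\sigma H(\tilde\omega,z)$, where $H$ does not depend on $x$ or $\sigma$.

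By Theorem \ref{block}, $\tilde\omega$ is also a limit of shifts of the code of a maximum point of $\qm(x)-x$. At that point, all quotients to the right are at most $1$ and all quotients to the left are at least $1$. So $H(\tilde\omega,z)\le1$ for $z>w$ and $H(\tilde\omega,z)\ge1$ for $z<w$. Hence $\sigma$ is a superderivative at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By symmetry we may assume that $x$ is a local maximum. Put $y=\qm(x)$ and $\sigma=f'(x)$. We can take $\eps_n\ll|I_n|\ll2^{-n}$, so Lemma \ref{early} applies.

(i) We use the following criterion. Suppose that a sequence over a finite alphabet is not eventually periodic, and has prefixes $PZZ'Z$ with $|Z|\to\infty$ and $|P|+|Z'|\ll|Z|$. Then the number with this sequence of binary digits \cite[Theorem 5]{AB}, or with this sequence of partial quotients \cite[Theorem 3.1]{Bug}, is transcendental.

Our code is not eventually periodic. The factor $U_kW$, which ends at $n_m+q_m\ll q_m$, has period $q_m$ and length at least $2q_m$. So the criterion applies to the code. As the runs are bounded, it also applies to the partial quotients.

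(ii) Suppose that $F(x,y)=0$, where $F\in\mathbb Z[X,Y]$ is irreducible. By (i), neither partial derivative of $F$ vanishes at $(x,y)$. We do not know whether the sequence $(d_m)$ is bounded, so we treat both cases.

\medskip
\textbf{Case 1: $(d_m)$ is unbounded.} Let $m$ run through a sequence along which $d_m\to\infty$. We can write
$$
\omega=PW^NVW\ldots,\qquad\frac{N|W|}{|P|+|W|}\to\infty .
$$
Indeed, in Lemma \ref{early} take $N=j_0$ if $j_0\ge\sqrt{d_m}$, and $N=j_1$ otherwise. Let $\alpha$ be the quadratic irrational with code $PW^\infty$. Both $\alpha$ and the rational number $\qm(\alpha)$ have height $2^{O(|P|+|W|)}$, and they lie within $O(2^{-N|W|})$ of $x$ and $y$. By Liouville's inequality, $F(\alpha,\qm(\alpha))=0$ for large $m$. So $\qm(\alpha)=\phi(\alpha)$, where $Y=\phi(X)$ is the branch of $F=0$ through $(x,y)$.

At the position $n=|PW^N|$ we have $t_n\to t_*$, and $s_n\to\sigma$ by (\ref{del}) and (\ref{WV}). The futures of $n$ in the codes of $x$ and $\alpha$ approach $LR\mathbf u$ and $RL\mathbf u$, in some order. By (\ref{quot}) and the computation in Lemma \ref{swap}, the difference quotient between $x$ and $\alpha$ tends to $\sigma$. Hence $\phi'(x)=f'(x)$.

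The function $\phi'-f'$ is algebraic over $\mathbb Q(X)$ and vanishes at a transcendental point. So $\phi-f$ is constant. Then $\qm(\alpha)-f(\alpha)=y-f(x)$, and for large $m$ the point $\alpha$ is also a local maximum of $\qm-f$. Its code is eventually periodic, which contradicts Theorem \ref{T1}.

\medskip
\textbf{Case 2: $(d_m)$ is bounded.} The plan is to vary the matrices $V,W$ infinitesimally while keeping fixed the data that determine $y$. The relation $F=0$ will force $x$ to stay fixed too, and we shall show that this is impossible.

Put $\mu_m=T(W_m)^22^{-q_m}$. The numbers $q_m$ grow exponentially. By (\ref{del}) and (\ref{window}), there is $\gamma>0$ such that
\begin{equation}\label{mu}
\mu_m\to1,\qquad|\mu_m-1|>\gamma^m,\qquad\mu_{m+1}=\mu_{m-1}\mu_m^{d_m}\bigl(1+O(2^{-q_{m-1}})\bigr)
\end{equation}
for large $m$. The last formula comes from computing the multiplier of $W_{m+1}$ block by block.

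\smallskip
\textit{Step 1: a valuation.} Given a non-principal ultrafilter $\mathcal U$ on $\mathbb N$, we identify real sequences indexed by $m$ that agree on a set of $\mathcal U$. The classes form a field. For $|\xi_m|\le2^{O(q_m)}$ put
$$
\nu(\xi)=-\lim_{\mathcal U}q_m^{-1}\log_2|\xi_m|\in(-\infty,+\infty].
$$
Then $\nu(\xi\xi')=\nu(\xi)+\nu(\xi')$ and $\nu(\xi+\xi')\ge\min(\nu(\xi),\nu(\xi'))$. A sequence of integers with $\nu>0$ is zero. We claim that $\mathcal U$ can be chosen so that
\begin{equation}\label{indep}
\nu\bigl(\Pi(\mu_{m-1},\mu_m)\bigr)=0\quad\text{for every nonzero }\Pi\in\mathbb R[X,Y].
\end{equation}
It suffices to show that no nonzero $\Pi$ and $\epsilon>0$ satisfy $|\Pi(\mu_{m-1},\mu_m)|\le2^{-\epsilon q_m}$ for all large $m$. Indeed, taking products of polynomials, we then see that the sets where such inequalities fail have infinite finite intersections. So they all belong to one non-principal ultrafilter.

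Suppose that such a $\Pi$ exists, and take any $\mathcal U$. For $j\ge0$, let $\pi_j$ be the image of the pair $(\mu_{m+j-1},\mu_{m+j})$ over the residue field $\{\nu\ge0\}/\{\nu>0\}$. It is a zero of $\Pi$, and by (\ref{mu}) each of its coordinates is transcendental over $\mathbb R$. So its ideal of relations in $\mathbb R[X^{\pm1},Y^{\pm1}]$ is generated by an irreducible factor of $\Pi$. Two of the points $\pi_j$ have the same factor $\Pi_0$.

By (\ref{mu}), these two points are related by a composition of maps $(X,Y)\mapsto(Y,XY^d)$ with $d\ge1$. This composition preserves $\Pi_0$ up to a monomial factor. Its matrix therefore permutes the differences of the exponent vectors of $\Pi_0$. But a non-empty product of matrices $\left(\begin{smallmatrix}0&1\\1&d\end{smallmatrix}\right)$ has no eigenvalue of modulus $1$. So $\Pi_0$ is a monomial, which is absurd. We now fix $\mathcal U$ satisfying (\ref{indep}).

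\smallskip
\textit{Step 2: a derivation.} All objects below are sequences indexed by $m$. Let $P$ be the past of $n_m$, and let $r$ be the value of $\qm$ at the point with code $PW^\infty$. Put
$$
Z_0=LP,\qquad z_0=2^{-|P|},\qquad z_V=2^{-|V|},\qquad z_W=2^{-|W|}.
$$
Let $K_0=\mathbb Q(r,z_0,z_V,z_W)$, and let $K$ be generated over $K_0$ by the entries of $Z_0,V,W$. Every element of $K$ is a quotient of two integer sequences that belong to $K$ and have size $2^{O(q_m)}$.

The five elements $z_V,z_W,r,\mu_{m-1},\mu_m$ are algebraically independent over $\mathbb Q$. To see this, note that $\nu(r-y)>0$ and that $y$ is transcendental. By (\ref{indep}), every nonzero rational polynomial in $r,\mu_{m-1},\mu_m$ then has $\nu=0$. Also, distinct monomials in $z_V,z_W$ have distinct valuations, because $\lim_{\mathcal U}q_{m-1}/q_m$ has an infinite continued fraction.

The transcendence degree of $K_0$ is at most $4$, so $T(V)$ or $T(W)$ is transcendental over $K_0$. Hence there is a derivation $D$ of $K$ such that
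\begin{equation}\label{D}
D|_{K_0}=0,\qquad\bigl(DT(V),DT(W)\bigr)\ne(0,0).
\end{equation}
After multiplying $D$ by a suitable element of $K$, we may assume that $DZ_0$, $DV$ and $DW$ have integer entries.

\smallskip
\textit{Step 3: differentiating the relation.} Let $Z_1,Z_2,\ldots$ be the blocks that follow $n_m$. For fixed $i$, the class of $Z_i$ is that of $V$ or that of $W$. Put $M_i=Z_0Z_1\cdots Z_i$ and $x_i=M_i(\infty)$. We shall prove that
\begin{equation}\label{Dx}
\limsup_{i\to\infty}\nu(Dx_i)=+\infty .
\end{equation}
The auxiliary polynomial used for this is modelled on the version of Mahler's method in \cite{AF}.

Write $Z_i=\left(\begin{smallmatrix}g_i&*\\c_i&h_i\end{smallmatrix}\right)$, so that $Z_i(w)=g_i/c_i-c_i^{-2}/(h_i/c_i+w)$. Put $\beta_0=1$ and, for $i\ge1$,
$$
\beta_i=\frac{h_{i-1}}{c_{i-1}}+\frac{g_i}{c_i}\asymp1,\qquad\xi_i=\frac1{c_{i-1}^2\beta_{i-1}\beta_i}.
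$$
Only finitely many distinct elements of $K$ occur among the $\xi_i$. Let $y_i$ be the value of $\qm$ at the point with code $PZ_1\cdots Z_iW^\infty$. Then
\begin{equation}\label{series}
x_i=x_0-\cfrac{\xi_1}{1-\cfrac{\xi_2}{1-\cfrac{\ddots}{1-\xi_i}}}\;,\qquad
y_i=r\mp\frac{z_0}{4(1-z_W)}\sum_{\substack{1\le l\le i\\ Z_l=V}}z_{Z_1}\cdots z_{Z_{l-1}} .
\end{equation}
The second formula holds because the values of $G$ at $[VW^\infty]$ and $[WVW^\infty]$ differ by $\frac14$. In particular, $Dy_i=0$.

Introduce one indeterminate for each of the elements $x_0,r,z_0,z_V,z_W,\xi_i$. Let $\mathfrak m$ be the ideal generated by all of them except $x_0$ and $r$. Let $\mathcal O$ be the ring of rational functions over $\mathbb Q$ whose denominators lie in $1+\mathfrak m$. Every element of $\mathcal O$ has a value in $K$, and we use the same notation for both. There is $c>0$ such that the generators of $\mathfrak m$ have $\nu\ge c$, and such that $\nu(x-x_i)\ge ci$ and $\nu(y-y_i)\ge ci$. By the chain rule,
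\begin{equation}\label{chain}
\nu(D^lg)\ge ci-C_l\qquad(g\in\mathfrak m^i\mathcal O;\ i,l\ge0),
\end{equation}
where $C_l$ does not depend on $g$ or $i$.

Let $\mathcal B_e\subset K$ be the space of values of polynomials of degree at most $e$. Clearing denominators, we get $\nu(b)\le Ce$ for nonzero $b\in\mathcal B_e$, with $C$ fixed. Fix an integer $N$ with $cN\ge C+1$. By Hilbert's theorem, $\dim_{\mathbb Q}\mathcal B_e$ is a polynomial in $e$ for large $e$. So there is an integer $S$ such that $\dim\mathcal B_{(N+1)e}\le S\dim\mathcal B_e$ for all large $e$.

Let $e$ be large, $i=Ne$ and $\Phi=F(x_i,y_i)$. Since $F(x,y)=0$, we have $\nu(\Phi)\ge ci$. By (\ref{series}), for $0\le j\le S$ the power $\Phi^j$ is congruent modulo $\mathfrak m^i\mathcal O$ to a polynomial of degree at most $i+S\deg F$. Enlarging $S$ beforehand, we may assume that $\dim\mathcal B_{(N+2)e}\le S\dim\mathcal B_e$ as well, and that $e\ge S\deg F$. Counting dimensions, we find $b_0,\ldots,b_S\in\mathcal B_e$, not all zero, such that $\sum b_j\Phi^j$ is the value of an element of $\mathfrak m^i\mathcal O$.

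Let $l$ be the least index with $b_l\ne0$, and apply $D^l$ to this sum. The result is $l!\,b_l(D\Phi)^l$ plus terms containing the factor $\Phi$. By (\ref{chain}),
$$
\nu\bigl(b_l(D\Phi)^l\bigr)\ge cNe-O(1),
$$
with a constant independent of $e$. As $\nu(b_l)\le Ce$, we get $l\ge1$ and $\nu(D\Phi)\ge e/S-O(1)$. Finally, $D\Phi=F_X(x_i,y_i)\,Dx_i$, and the first factor has $\nu=0$ because $F_X(x,y)\ne0$. This proves (\ref{Dx}).

\smallskip
\textit{Step 4: the contradiction.} For $M\in SL_2(K)$ define the quadratic form
$$
\psi_M(\mathbf e)=\det\bigl(M\mathbf e,(DM)\mathbf e\bigr).
$$
It determines the traceless matrix $M^{-1}DM$, and
\begin{equation}\label{cocycle}
\psi_{MZ}=\psi_M\circ Z+\psi_Z .
\end{equation}
Choose $\Gamma>0$ so that $\nu(Dg/g)\ge-\Gamma$ for every entry $g$ of $Z_0,V,W$. These entries are positive. So the same bound holds for nonzero polynomials in them with non-negative coefficients, and for quotients of such polynomials. Call a form \emph{moderate} if its coefficients are integer sequences with $\nu\ge-\Gamma$.

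We first show that all the forms $\psi_{M_i}$ are moderate. Let $(v,u)$ be the bottom row of $M_i$, and let $z$ be $0$ or a quotient of the kind just described. From $M_i(z)-x_i=-1/(v(vz+u))$ we get
$$
\nu\bigl(D(M_i(z))-Dx_i\bigr)\ge\nu(v^{-2})-\Gamma .
$$
Every $x_{i'}$ with $i'>i$ is such an $M_i(z)$. So (\ref{Dx}) gives $\nu(Dx_i)\ge\nu(v^{-2})-\Gamma$, and the same bound follows for $D(M_i(0))$ and $D(M_i(1))$. Hence the values of $\psi_{M_i}$ at $(1,0)^\top$, $(0,1)^\top$ and $(1,1)^\top$ have $\nu\ge-\Gamma$, as required.

Fix a large $j$, and put $Z=W_{m+j}$ and $Z'=W_{m+j-1}$. We regard them as words in $V,W$; these words do not depend on $m$ on a set of $\mathcal U$. If $j$ is large enough, we can split $Z=N_1N_2$ so that all entries of $N_1$ and $N_2$ have $\nu<-\Gamma$. Let $\mathcal L$ be the set of forms $g$ for which $g$, $g\circ N_1$ and $g\circ Z$ are moderate.

Any two forms in $\mathcal L$ are proportional. Indeed, put $h=g\circ N_1$, $w=N_2(\infty)$ and $t=-N_1^{-1}(\infty)$. Both $w$ and $t$ are positive and $\asymp1$. The values $h(w,1)$ and $h(-t,1)$ have $\nu>\Gamma$. Thus $h$ differs from $h(1,0)(X-wY)(X+tY)$ by a form whose coefficients have $\nu>\Gamma$. For two such forms $h$, the $2\times2$ minors of the coefficient vectors are integer sequences with $\nu>0$, so they vanish.

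As a word in $Z,Z'$, the block $Y=W_{m+j+3}$ contains $ZZZ'Z$. Suppose that $Y$ follows both $M_i$ and $M_{i'}$, and put $g=\psi_{M_i}-\psi_{M_{i'}}$. By (\ref{cocycle}), the composition of $g$ with any initial segment of $Y$ is moderate. If $g\ne0$, we obtain a nonzero form in $\mathcal L$ that is preserved up to a scalar by $Z$ and by $ZZ'$. For each $m$, these two matrices generate the same group as $W_0$ and $W_1$, namely $SL_2(\mathbb Z)$. No nonzero binary quadratic form is preserved by this group up to a scalar. Hence $g=0$.

So $M_i^{-1}DM_i$ takes one and the same value $E$ wherever a block $Y$ starts. Put $Y'=W_{m+j+2}$. By Lemma \ref{early}, the block $W_{m+j+6}$ occurs within a bounded number of the blocks $Z_i$, and it contains $YYY'Y$. It follows that
$$
DM=ME-EM
$$
for $M=Y$ and for $M=YY'$. The matrices with this property form a group, and this group contains $V$ and $W$. Taking traces gives $DT(V)=DT(W)=0$, which contradicts (\ref{D}).
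\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\omega$ be the code of any maximum point. Conditions (A1)--(A3) hold for all $n\ge0$, with $\sigma=1$ and $\eps_n=0$. The number $Q_n$ is odd, so $s_n\ne1$.

Since $s_0,s_1,s_2>1$, the code begins with $R^3$. Suppose that the first run has length $k\ge4$. At $n=k-1$ we have
$$
s_n(1+\eta_n)=2^{-k-1}\bigl(Q(k)+(k-w)^2/Q(w)\bigr),\qquad w\ge\tfrac32 .
$$
This is less than $\frac{30}{32}$ for $k=4$, and less than $\frac{35}{31}Q(k)2^{-k-1}<1$ for $k\ge5$, contrary to (A3). So $\omega$ begins with $R^3L$. The proof of Lemma \ref{runs} now works at every position, and all later runs have length $4$ or $5$.

We need a substitute for Lemma \ref{mult} near the start of the code. Suppose that the past $P$ of $n$ is a suffix of $U_k$. All runs of $U_k$ have length at least $4$, so $U_k$ begins with $\rev PR$. Hence both determinants in (\ref{id}) are negative for $\p=\p_n$ and $U=U_k$. We claim the following.

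\smallskip
(a) If $n$ is followed by $B_kA_k$, then $s_n>1$, and this word multiplies $Q_n$ by more than $T_k^2-1$.

(b) If $n$ is followed by $A_kB_k$, then $s_n<1$, and this word multiplies $Q_n$ by less than $T_k^2-1$.

\smallskip
\noindent Only the inequality $s_n>1$ remains to be proved. In (a) we have $w=\rev P(z)$ with $1<z\le6$, so $|u_n-v_nw|\le5$. Hence $Q_n\eta_n=(u_n-v_nw)^2/Q(w)<1$. Now (A3) gives $Q_n>2^{n+2}-1$, and so $s_n>1$.

Note that $T_k^2-1$ is not a power of $2$. If $A_kB_k$ is contracting, its multiplier in (b) is therefore less than $1-T_k^{-2}$. Thus the conclusions (ii) and (iii) of Lemma \ref{step} also hold at every \emph{short $k$-cut}. By this we mean a position whose past is a suffix of $U_k$ and whose future is a concatenation of blocks $A_k,B_k$. A later boundary $n$ of this concatenation is a short $k$-cut if $n\le|U_k|$, and a good $k$-cut otherwise.

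The position $3$ is a short $0$-cut. Suppose that we have a decomposition of level $k$ starting at a short cut, and let $n$ be its last short cut. Denote by $C$ the retained block and by $C'$ the other one.

If $n$ is followed by $C'$, then $n+|C'|>|U_k|$, that is, $n\ge|C|-1$. The past of $n$ is a suffix of $U_k$, and hence of $U_kC$. Equality $n=|C|-1$ would make $\omega$ begin with $L$ or with $R^4$. So $n-|C|\ge0$ is a short $k$-cut followed by $CC'$. In every case, therefore, the first $C'$ after $n$ is preceded by a block $C$ that starts at a short or good cut. Consequently $C'C'$ never occurs after $n$, and $n$ is a short $(k+1)$-cut.

So short cuts exist at all levels. Every factor of $\omega$ is then a factor of $\mathbf u$, and $\omega$ is Sturmian.

It remains to show that $s_n>1$ whenever $\omega_{n+1}=R$ and $n\ge3$. Let $k$ be the least level with $n\le|U_k|$. As in the proof of Theorem \ref{T1}, Lemmas \ref{runs}(i) and \ref{step}(ii) give $s_n>1$ unless $n$ is a boundary of level $k$. In that case $n$ is a short $k$-cut followed by $B_k^iA_k$ for some $i\ge1$. If $i=1$, we apply (a).

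Let $i\ge2$. We have $B_k=RLU$ with $U\in\{R^4,U_0,\ldots,U_{k-1}\}$, and $n>|U|$. (For $k=0$ the only possible position is $n=8$.) So Lemma \ref{mult} applies to each of the $i$ blocks $B_k$, and each decreases $\ell$ by more than $T_k^{-2}/2$. Where the last one starts, $\ell\ge-T_k^{-2}/5$ by (a) or by Lemma \ref{step}(i). Hence $\ell_n>0$.

This proves the rule. The rule determines the code, so the maximum point is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T2} with $f(x)=x$, no zero of $\qm(x)-x$ in $(0,1)$ is a local extremum. So both signs occur near each zero.

The function $\qm(x)-x$ is negative just to the right of $0$ and positive just to the left of $\frac12$. If it has finitely many zeros in $(0,\frac12)$, their number $N$ is therefore odd. By symmetry the total number of fixed points is $2N+3\equiv1\pmod4$.

If $r,r'$ as in (ii) exist, then there are at least three zeros in $(0,\frac12)$. Conversely, given two zeros $x<x'$ in $(0,\frac12)$, statement (i) provides a suitable rational $r$ near $x$ and a suitable rational $r'$ near $x'$.
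\end{proof}

\end{document}
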